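\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\title[Period Polynomials Modulo $4$]
{Period Polynomials Modulo $4$ and an Upper Bound for Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine a lattice of even period polynomials modulo $4$, identify
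its reduction modulo $2$ with an ideal of Dickson invariants, and deduce
an upper bound of Broadhurst--Kreimer type for multiple zeta values in
every weight and depth.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In this paper we bound the number of independent multiple zeta values of
given weight and depth, taking into account the relations attached to
all cusp forms of level one. The bound has the shape conjectured by
Broadhurst and Kreimer~\cite{BK}, with explicit additional terms. We
have not been able to remove these terms, so the result falls short of
the conjectured upper bound.

The multiple zeta value of weight $k_1+\dots+k_r$ and depth $r$ is
\[
\zeta(k_1,\dots,k_r)=\sum_{0<n_1<\dots<n_r}n_1^{-k_1}\cdots n_r^{-k_r},
\qquad k_r\geq 2 .
\]
Let $\cZ_N$ be the $\Q$-span of those of weight $N$, and let $d_{N,r}$
be the dimension of the subspace of $\cZ_N/\zeta(2)\cZ_{N-2}$ spanned by
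those of depth at most $r$. Put
\[
\OO=\frac{s^3}{1-s^2},\qquad \SSS=\frac{s^{12}}{(1-s^4)(1-s^6)} .
\]
The second series counts cusp forms for $\operatorname{SL}_2(\Z)$.
Modulo $\zeta(2)$, the Broadhurst--Kreimer conjecture reads
\begin{equation}\label{BK}
\sum_{N,r}d_{N,r}s^Nt^r\overset{?}{=}
\frac1{1-t}\cdot\frac{1}{1-\OO t+\SSS t^2-\SSS t^4}.
\end{equation}

The upper bound in \eqref{BK} was proved by Zagier in depth two
(see~\cite{GKZ}) and by Goncharov~\cite{G} in depth three. Its version
without the depth is the theorem of Terasoma~\cite{Te} and
Deligne--Goncharov~\cite{DG}. Tasaka~\cite{Ta} obtained a bound for the
totally odd part in depth four. In general depth the theory of mixed
Tate motives gives at once the bound in which $\SSS$ is replaced by $0$.

To do better one must use the relations of Ihara and Takao~\cite{I}
among the generators $\sigma_3,\sigma_5,\dots$ of the motivic Lie
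algebra. The first of them says that
\begin{equation}\label{ihara}
[\sigma_3,\sigma_9]-3[\sigma_5,\sigma_7]
\end{equation}
has depth at least four. In general the coefficients are those of the
even period polynomial of a cusp form. Let $U$ be the quadratic algebra
defined by all these relations. Its Hilbert series is expected to be
$1/(1-\OO t+\SSS t^2)$, and this would give the upper bound in
\eqref{BK}. The question is part of Brown's homological
conjecture~\cite{B2}, and Enriquez and Lochak~\cite{EL} have related it
to the Koszul property of $U$.

The difficulty is that the relations are dense: each involves almost
all pairs of generators of the right weight. We overcome this
$2$-adically, after dividing $\sigma_{2i+1}$ by $i$. On polynomials this
rescaling is a differentiation. For instance, \eqref{ihara} corresponds
up to sign to $uv(u-v)^3$, and
\begin{equation}\label{example}
\tfrac12\,\partial_u\partial_v\bigl(uv(u-v)^3\bigr)
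=2u^3-9u^2v+9uv^2-2v^3\equiv(u-v)(2u+v)(u+2v)\pmod 4 .
\end{equation}
The last polynomial is alternating in $u$, $v$ and $-u-v$. We show that
the same happens in every weight, and that all multiples of it by
symmetric polynomials occur (Theorem~\ref{dickson}). Thus modulo $4$ the
modular group is replaced by a group of order six. The leading terms of
the relations can then be read off, and $U$ degenerates to a partially
commutative algebra. This gives our bound for $U$ (Theorem~\ref{main})
and for multiple zeta values (Corollary~\ref{maincor}).

The congruence also determines the torsion in depth three of the
resulting integral form of $U$ (Theorem~\ref{torsion}). It is non-zero,
so reducing this form modulo $2$ cannot by itself give the conjectured
series.

Reduction modulo $2$ has a history in this subject. It was used by
Deligne~\cite{D} for Euler sums, by Brown~\cite{B1} for the Hoffman
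basis, and recently in~\cite{O} and by Hirose~\cite{H} for the
Deligne--Drinfeld conjecture. These results do not determine the depth
filtration on multiple zeta values. The congruences and the bounds below
are, to our knowledge, new.

\section{Quadratic algebras and their degenerations}\label{sec:quad}

This section collects the standard facts on Hilbert series which we
shall use.

All our algebras are generated by elements carrying a positive weight
and a positive depth, with finitely many generators in each weight. For
such a bigraded algebra $B$ over a field we put
\[
h_B=\sum_{N,r}\dim B_{N,r}\,s^Nt^r .
\]
Inequalities between power series are meant coefficientwise. We write
$T(V)$ for the tensor algebra on $V$, and $\Lambda=\Z_{(2)}$ for the
ring of rational numbers with odd denominator.

There are two ways in which we will degenerate an algebra.

\begin{lem}\label{special}
Let $B$ be a bigraded $\Lambda$-algebra whose pieces $B_{N,r}$ are
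finitely generated. Then $h_{B\otimes\Q}\leq h_{B\otimes\F_2}$.
\end{lem}

\begin{proof}
The rank of a finitely generated $\Lambda$-module is at most its minimal
number of generators.
\end{proof}

\begin{lem}\label{initial}
Let $B$ be an algebra over a field, given by generators and
bihomogeneous relations. Give each generator an auxiliary degree in
$\Z_{\geq0}$, and let $B'$ be obtained by replacing each relation by its
part of highest auxiliary degree. Then $h_B\leq h_{B'}$.
\end{lem}

\begin{proof}
The auxiliary degree defines an increasing multiplicative filtration of
$B$, finite on each $B_{N,r}$. The associated graded algebra has Hilbert
series $h_B$. It is generated by the classes of the generators, and
these satisfy the relations of $B'$.
\end{proof}

The algebras at which we will arrive are attached to graphs. Let
$\Gamma$ be a simple graph whose vertices carry weights. Let $B_\Gamma$
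be the algebra with one generator of depth $1$ for each vertex, and with
relations saying that adjacent generators commute. A clique is a set of
pairwise adjacent vertices, and its weight is the sum of their weights.

\begin{thm}[Cartier--Foata \cite{CF}]\label{CF}
Over any field,
\[
h_{B_\Gamma}=\Bigl(\sum_{C}(-t)^{|C|}s^{\operatorname{wt}(C)}\Bigr)^{-1},
\]
where $C$ runs over the finite cliques of $\Gamma$, including the empty
one.
\end{thm}

Finally, let $W$ be a bigraded space with Hilbert series $h_W$. The free
product $B*T(W)$ is $\bigoplus_{n\geq0}B\otimes(W\otimes B)^{\otimes n}$,
so that
\begin{equation}\label{freeprod}
h_{B*T(W)}=\sum_{n\geq0}h_B^{n+1}h_W^n=\frac1{h_B^{-1}-h_W}.
\end{equation}
The middle expression shows that this series increases with $h_B$.

\section{Period polynomials and the depth filtration}\label{sec:depth}

In this section we recall the relations attached to cusp forms, and we
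reduce the estimation of $d_{N,r}$ to that of $h_U$.

\begin{defn}
For even $k\geq2$ let $\mathsf P_k$ be the space of homogeneous
$p\in\Q[x,y]$ of degree $k-2$ which are even in each variable,
antisymmetric, vanish on $y=0$ and satisfy
\begin{equation}\label{three}
p(x,y)+p(y,z)+p(z,x)=0\qquad\text{for } x+y+z=0 .
\end{equation}
\end{defn}

By the Eichler--Shimura--Manin theorem, $\dim\mathsf P_k$ is the
dimension of the space of cusp forms of weight $k$ (see
\cite{GKZ,B2}). In other words,
\begin{equation}\label{ESM}
\sum_k\dim\mathsf P_k\,s^k=\SSS .
\end{equation}

Let $V_\Q$ have the basis $\sigma_3,\sigma_5,\dots$, where $\sigma_n$
has weight $n$ and depth $1$. To $p=\sum p_{ij}x^{2i}y^{2j}\in\mathsf P_k$
we attach the element
\[
\rho(p)=\sum_{i,j}p_{ij}\,\sigma_{2i+1}\sigma_{2j+1}
=\sum_{i<j}p_{ij}\,[\sigma_{2i+1},\sigma_{2j+1}]
\]
of $V_\Q\otimes V_\Q$. It has weight $k$.

\begin{defn}
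We write $R_\Q$ for the span of all the $\rho(p)$ and put
$U=T(V_\Q)/(R_\Q)$.
\end{defn}

This is the enveloping algebra of the Lie algebra $\mathfrak M_0$
of~\cite{EL}.

Let $\cA=\bigoplus\cA_N$ be the Hopf algebra of motivic multiple zeta
values modulo $\zeta^{\mathfrak m}(2)$, and let $D_r\cA$ be the span of
those of depth at most $r$. The period map gives
$d_{N,r}\leq\dim D_r\cA_N$. We use the following known facts.

\begin{thm}\label{motivic}
\begin{enumerate}
\item The graded dual of $\cA$ is $T(V_\Q)$, with the $\sigma_n$
primitive and normalized by
$\langle\sigma_n,\zeta^{\mathfrak m}(n)\rangle=1$.
\item The coproduct maps $D_r\cA$ into
$\sum_{a+b=r}D_a\cA\otimes D_b\cA$.
\item Each $\rho(p)$ annihilates $D_2\cA$.
\item For even $N$, every element of $D_3\cA_N$ is a linear combination
of an element of $D_2\cA_N$ and of products of elements of positive
weight.
\end{enumerate}
\end{thm}

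Part (1) is Brown's theorem~\cite{B1}, which builds on~\cite{DG}. For the
other parts see~\cite{B2}. Part (3) is the relation of Ihara and Takao,
in the form given to it in \cite{G,S,GKZ}, and (4) is a case of the
parity theorem of Tsumura~\cite{Ts} and Ihara--Kaneko--Zagier~\cite{IKZ}.

\begin{prop}\label{reduction}
We have
\[
\sum_{N,r}\dim D_r\cA_N\,s^Nt^r\leq
\frac1{1-t}\cdot\frac1{h_U^{-1}-\SSS t^4}.
\]
\end{prop}

\begin{proof}
Write $T=T(V_\Q)$, and let $D^rT$ be the annihilator of $D_{r-1}\cA$. By
Theorem~\ref{motivic}(2) this is a decreasing multiplicative filtration,
and $V_\Q\subset D^1T$. The element $\rho(p)$ is primitive, so it
annihilates products, and it has even weight. Parts (3) and (4) of the
theorem therefore give $R_\Q\subset D^4T$.

Let $F^rT$ be the span of all products, in any order, of $a$ elements of
$V_\Q$ and $b$ elements of $R_\Q$ with $a+4b\geq r$. Then
$F^rT\subset D^rT$, whence
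\[
\dim D_r\cA_N=\dim T_N/D^{r+1}T_N\leq\sum_{j\leq r}\dim\gr_F^jT_N .
\]
The algebra $\gr_FT$ is generated by the image of $V_\Q$ in degree $1$
and the image of $R_\Q$ in degree $4$. The generators of degree $1$
satisfy the relations of $U$, because $R_\Q\subset F^3T$. Thus $\gr_FT$
is a quotient of $U*T(W)$, where $W$ is a copy of $R_\Q$ placed in depth
$4$. We conclude by \eqref{freeprod} and \eqref{ESM}.
\end{proof}

\section{Period polynomials modulo $4$}\label{sec:mod4}

In this section we introduce a lattice in $R_\Q$ and compute its
reductions modulo $2$ and modulo $4$.

\begin{nota}
For $m\geq0$ put $\tau_m=\sigma_{2m+3}/(m+1)$, and let
\[
V=\bigoplus_{m\geq0}\Lambda\tau_m,\qquad R=R_\Q\cap(V\otimes V),\qquad
U_\Lambda=T(V)/(R).
\]
We identify $V\otimes V$ with $\Lambda[u,v]$ by sending
$\tau_m\tau_l$ to $u^mv^l$, and similarly $V^{\otimes3}$ with
$\Lambda[u,v,w]$. A bar denotes reduction modulo $2$. For a polynomial
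$g$ in two variables, $g_1$ and $g_2$ are its partial derivatives.
\end{nota}

By construction $R$ is a direct summand of $V\otimes V$ in each weight,
so $R/2R$ and $R/4R$ embed in the corresponding polynomial rings. We
have $U_\Lambda\otimes\Q=U$. If $p(x,y)=P(x^2,y^2)$, then $\rho(p)$ is
identified with
\[
g=\sum_{i,j}ij\,p_{ij}\,u^{i-1}v^{j-1}=\partial_u\partial_vP .
\]
The polynomial $p$ need not be integral when $g$ is. Our first task is
therefore to express \eqref{three} in terms of $g$ alone.

\begin{lem}\label{diff}
Let $g\in R$. Then for $x+y+z=0$ we have
\begin{equation}\label{key}
\sum_{\mathrm{cyc}}(y-x)\,g(x^2,y^2)
+2\sum_{\mathrm{cyc}}xy\bigl(x\,g_1(x^2,y^2)-y\,g_2(x^2,y^2)\bigr)=0,
\end{equation}
the sums being over the cyclic permutations of $x,y,z$.
\end{lem}

\begin{proof}
The three derivations $\partial_y-\partial_z$, $\partial_z-\partial_x$
and $\partial_x-\partial_y$ kill $x+y+z$, and they are permuted
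cyclically with the variables. We may therefore apply their product to
\eqref{three}. It sends $p(x,y)$ to
\[
-(\partial_x-\partial_y)\partial_x\partial_y\,p
=-4(\partial_x-\partial_y)\bigl(xy\,g(x^2,y^2)\bigr).
\]
Expanding this and dividing by $-4$ gives \eqref{key}.
\end{proof}

\begin{prop}\label{congruence}
Every $g\in R$ satisfies
\[
g(-u-v,v)\equiv-g(u,v)\pmod 4 .
\]
\end{prop}

\begin{proof}
Put $u=x^2$, $v=y^2$ and $e=u+v$, so that $z^2=e+2xy$. The left hand
side of \eqref{key} is a sum of monomials of odd degree in $x,y$. It
therefore lies in $x\Lambda[u,v]\oplus y\Lambda[u,v]$, and its two
components vanish separately. The first sum in \eqref{key} is
\begin{equation}\label{first}
(y-x)\,g(u,v)-(x+2y)\,g(v,z^2)+(2x+y)\,g(z^2,u).
\end{equation}

Reduce modulo $2$. The two components give
\[
\bar g(u,v)=\bar g(v,e)=\bar g(e,u).
\]
Put $a=\bar g_1(u,v)$ and $b=\bar g_2(u,v)$. Differentiating these
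identities we find
\begin{equation}\label{derivs}
\bar g_2(v,e)=a,\qquad \bar g_1(e,u)=b,\qquad
\bar g_1(v,e)=\bar g_2(e,u)=a+b .
\end{equation}

Now work modulo $4$. By Taylor's formula,
\[
g(v,z^2)\equiv g(v,e)+2xy\,g_2(v,e),\qquad
g(z^2,u)\equiv g(e,u)+2xy\,g_1(e,u).
\]
The coefficient of $x$ in \eqref{first} is thus
\[
-g(u,v)-g(v,e)+2g(e,u)+2v\,g_1(e,u)\equiv g(u,v)+g(e,v)+2vb ,
\]
where we used the antisymmetry of $g$. The second sum in \eqref{key} is
only needed modulo $2$. Its three terms contribute to the coefficient of
$x$ the quantities
\[
v\,\bar g_2(u,v),\qquad v\,\bar g_1(v,e),\qquad
e\,\bar g_1(e,u)+u\,\bar g_2(e,u).
\]
By \eqref{derivs} these add up to $vb+ea$. Hence
\[
g(u,v)+g(e,v)+2ea\equiv0\pmod4 .
\]
Finally $\bar g_1(e,v)=\bar g_2(v,e)=a$, so that
$g(-e,v)=g(e-2e,v)\equiv g(e,v)+2ea$ modulo $4$.
\end{proof}

Recall Dickson's theorem~\cite{Di}: the invariants of $\GL_r(\F_2)$ in a
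polynomial ring in $r$ variables over $\F_2$ form a polynomial ring on
generators of degrees $2^r-2^i$, $0\leq i<r$, the generator of degree
$2^r-1$ being the product of all non-zero linear forms. For $r=2$ the
generators are the reductions of
\[
c_2=u^2+uv+v^2,\qquad c_3=uv(u+v).
\]
These two polynomials are symmetric in $u,v,-u-v$. The polynomial
\[
\delta=(u-v)(2u+v)(u+2v)
\]
is alternating, and $\bar\delta=\bar c_3$.

\begin{thm}\label{dickson}
We have
\[
R/2R=\bar c_3\cdot\F_2[\bar c_2,\bar c_3],\qquad
R/4R=\delta\cdot(\Z/4)[c_2,c_3].
\]
\end{thm}

\begin{proof}
Suppose that $g\in\Lambda[u,v]$ is antisymmetric and that
$\bar g(u+v,v)=\bar g(u,v)$. Then $\bar g$ is invariant under
$\GL_2(\F_2)$. It vanishes on $u=v$ because $g$ does, so it is divisible
by all three non-zero linear forms. By Dickson's theorem,
\begin{equation}\label{inD}
\bar g\in\bar c_3\cdot\F_2[\bar c_2,\bar c_3].
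\end{equation}
By Proposition~\ref{congruence} this applies to every $g\in R$. The
element $\bar c_3^{\,j+1}\bar c_2^{\,i}$ has weight $12+4i+6j$, so the
right hand side of \eqref{inD} has the series $\SSS$. So does $R/2R$, by
\eqref{ESM}. This proves the first equality.

Let $g\in R$ and write $g=\delta h+2g'$ with $h\in\Lambda[c_2,c_3]$ and
$g'\in\Lambda[u,v]$. Then $g'$ is antisymmetric, and
Proposition~\ref{congruence} shows that $\bar g'(u+v,v)=\bar g'(u,v)$.
Thus \eqref{inD} holds for $g'$, and $g$ reduces modulo $4$ to an
element of $\delta\cdot(\Z/4)[c_2,c_3]$. In each weight the two sides of
the second equality are free $\Z/4$-modules of the same rank, so the
inclusion is an equality.
\end{proof}

Formula \eqref{example} is the case of weight $12$. In weight $16$ the
relation is $2[\sigma_3,\sigma_{13}]-7[\sigma_5,\sigma_{11}]
+11[\sigma_7,\sigma_9]$. It gives the generator
\[
6u^5-35u^4v+66u^3v^2-66u^2v^3+35uv^4-6v^5
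\]
of $R$ in this weight, which is indeed congruent modulo $4$ to
\[
\delta c_2=2u^5+5u^4v+2u^3v^2-2u^2v^3-5uv^4-2v^5 .
\]

\section{Torsion in depth three}\label{sec:torsion}

We now measure how much is lost in passing from $U$ to
$U_\Lambda\otimes\F_2$, in the first depth where something can be lost.
The part of depth three of $U_\Lambda$ is the cokernel of the difference
of the two inclusions,
\[
\mu:(R\otimes V)\oplus(V\otimes R)\longrightarrow V^{\otimes3}.
\]

\begin{lem}\label{liouville}
Let $F\in(\Z/4)[u,v,w]$ lie in the reductions modulo $4$ of both
$R\otimes V$ and $V\otimes R$. Then $\bar F=0$.
\end{lem}

\begin{proof}
The polynomial $F$ changes sign under every transposition of the
variables. By Proposition~\ref{congruence},
\[
F(-u-v,v,w)=-F(u,v,w)=F(u,-v-w,w).
\]
Regard $F$ as a polynomial $f(u)$ with coefficients in $(\Z/4)[v,w]$. We
claim that
\begin{equation}\label{reflect}
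f(-u-h)=-f(u)\qquad\text{for } h=v,\ w,\ -v-w .
\end{equation}
The first case is given, and the second follows by exchanging $v$ and
$w$. For $h=-v-w$ we have
\[
F(-u-h,v,w)=-F(-u-h,h,w)=F(u,h,w)=-F(u,v,w).
\]

Compose the three substitutions in \eqref{reflect}, with the one
belonging to $h$ in the middle. The three values of $h$ add up to zero,
so the result is $u\mapsto-u+2h=u+2(h-u)$. Therefore
$f+2(h-u)f'=-f$, that is,
\[
\bar f+(h+u)\bar f'=0 .
\]
Comparing the cases $h=v$ and $h=w$ we get $\bar f'=0$, and then
$\bar f=0$.
\end{proof}

\begin{thm}\label{torsion}
The map $\mu$ is injective. The torsion of $U_\Lambda$ in depth three is
killed by $2$, and its dimensions over $\F_2$ have the generating series
\[
\frac{s^{23}}{(1-s^8)(1-s^{12})(1-s^{14})}.
\]
\end{thm}

\begin{proof}
In each weight $\mu$ is a map of free $\Lambda$-modules of finite rank.
Since $R\otimes V$ and $V\otimes R$ are direct summands of
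$V^{\otimes3}$, Lemma~\ref{liouville} says that every element of the
kernel of $\mu\otimes\Z/4$ is divisible by $2$. By the Smith normal
form, $\mu$ is injective and its elementary divisors are $1$ or $2$. The
number of those equal to $2$ is the dimension of the kernel of
$\mu\otimes\F_2$.

By Theorem~\ref{dickson}, this kernel consists of the polynomials in
$\F_2[u,v,w]$ which are divisible by $uvw$ and are invariant under the
two copies of $\GL_2(\F_2)$ acting on $(u,v)$ and on $(v,w)$. These two
copies generate $\GL_3(\F_2)$. By Dickson's theorem the kernel is the
ideal generated by the invariant of degree $7$ in a polynomial ring on
generators of degrees $4$, $6$ and $7$. A polynomial of degree $n$ in
three variables has weight $2n+9$, which gives the series.
\end{proof}

The injectivity of $\mu$ is a statement over $\Q$ and is not new. It is
contained in Goncharov's analysis of depth three~\cite{G}, which rests
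on the cohomology of $\GL_3(\Z)$; see also~\cite{EL}.

\section{The upper bound}\label{sec:final}

In this section we prove the bounds announced in the introduction. For
$r\geq2$ put
\[
\CC_r=\frac{s^{\,3r+2(2^r-1)}}
{\bigl(1-s^{2(2^r-1)}\bigr)\prod_{j=1}^{r-1}\bigl(1-s^{4(2^j-1)}\bigr)} .
\]
Thus $\CC_2=\SSS$, while
\[
\CC_3=\frac{s^{23}}{(1-s^4)(1-s^{12})(1-s^{14})},\qquad
\CC_4=\frac{s^{42}}{(1-s^4)(1-s^{12})(1-s^{28})(1-s^{30})}.
\]

\begin{defn}
Let $\Gamma$ be the graph with vertices $m=0,1,2,\dots$, the vertex $m$
having weight $2m+3$, in which $l<m$ are adjacent if and only if
\[
l\geq1,\qquad m\geq2l,\qquad m\text{ is even}.
\]
\end{defn}

\begin{lem}\label{cliques}
For $r\geq2$ the cliques of $\Gamma$ with $r$ vertices, counted by
weight, have the generating series $\CC_r$.
\end{lem}

\begin{proof}
A set $m_1<\dots<m_r$ is a clique exactly when $m_1\geq1$ and each
$m_{i+1}$ is even and at least $2m_i$. Such sets correspond bijectively
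to sequences $a_1,\dots,a_r\geq0$ by
\[
m_1=1+a_1,\qquad m_{i+1}=2m_i+2a_{i+1}.
\]
The weight of the clique is
\[
3r+2\sum_im_i=3r+2(2^r-1)(1+a_1)+\sum_{i=2}^r4(2^{r-i+1}-1)\,a_i .
\qedhere
\]
\end{proof}

\begin{thm}\label{main}
The algebra $U$ defined by the period polynomial relations of all
weights satisfies
\[
h_U\leq
\frac1{1-\OO t+\SSS t^2+\sum_{r\geq3}\CC_r(-t)^r}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{special} it is enough to bound the Hilbert series of
$U_\Lambda\otimes\F_2$. By Theorem~\ref{dickson}, this algebra has the
generators $\tau_m$ and the relations
\[
\bar c_3^{\,l}\,\bar c_2^{\,i},\qquad l\geq1,\ i\geq0 .
\]
Each relation is a homogeneous symmetric polynomial. Its term of highest
degree in $u$ is $u^mv^l$, where $m=2l+2i$.

Give $\tau_n$ the auxiliary degree $n^2$. Among the pairs of integers
with a given sum, the sum of the squares increases with the distance
between the two entries. The part of highest auxiliary degree of
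$\bar c_3^{\,l}\bar c_2^{\,i}$ is therefore
$\tau_m\tau_l+\tau_l\tau_m$, which over $\F_2$ is the commutator of
$\tau_m$ and $\tau_l$. The pairs $\{l,m\}$ which arise are exactly the
edges of $\Gamma$. Lemma~\ref{initial} now gives
$h_U\leq h_{B_\Gamma}$. The latter series is computed by
Theorem~\ref{CF} and Lemma~\ref{cliques}, the vertices of $\Gamma$ being
counted by $\OO$.
\end{proof}

The subalgebra of the depth-graded motivic Lie algebra generated in
depth one has for enveloping algebra a quotient of $U$, so the same
bound holds for that enveloping algebra. For multiple zeta values
themselves we obtain the following.

\begin{cor}\label{maincor}
In every weight and depth,
\[
\sum_{N,r}d_{N,r}\,s^Nt^r\leq\frac1{1-t}\cdot
\frac1{1-\OO t+\SSS t^2-\SSS t^4+\sum_{r\geq3}\CC_r(-t)^r}.
\]
The same inequality holds with $\dim D_r\cA_N$ in place of $d_{N,r}$.
\end{cor}

\begin{proof}
Combine Proposition~\ref{reduction} with Theorem~\ref{main}, using the
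monotonicity of \eqref{freeprod} and the inequality
$d_{N,r}\leq\dim D_r\cA_N$.
\end{proof}

The right hand side differs from that of \eqref{BK} only through the
terms $\CC_r$ with $r\geq3$, and $\CC_r$ begins in weight
$2^{r+1}+3r-2$. These terms are a defect of the method. In depth three,
for example, Theorem~\ref{main} gives $\OO^3-2\OO\SSS+\CC_3$, whereas
Theorem~\ref{torsion} shows that the true coefficient of $t^3$ in $h_U$
is $\OO^3-2\OO\SSS$. Part of the loss comes from the passage to leading
terms. The rest is the torsion of Theorem~\ref{torsion}, which no
argument inside $U_\Lambda\otimes\F_2$ can remove. To reach the
conjectured series along these lines one would have to control the
torsion of $U_\Lambda$ in all depths, as Lemma~\ref{liouville} does in
depth three. We do not know how to do this, and we prove neither the
Koszul property of $U$ nor the upper bound in \eqref{BK}.

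\end{document}
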